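\documentclass[prb,showkeys]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Topological Gravity, Winding Numbers and a Hierarchy without a Radion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Almeida and Tahim proposed that the exponential factor of the Randall-Sundrum
model could come from a domain wall coupled to $B\wedge F$ gravity. Their
gravitational coefficient is proportional to a hyperbolic tangent, so it
cannot become large. We complete their topological term to an action with no
background metric and derive the exact law
$M_P^2=M_1^2(\lambda^N-1)/(\lambda-1)$. Here $N$ is the winding number of a
periodic scalar, that is, the number of walls, while $M_1$ and $\lambda$ are
properties of a single wall. Eleven walls suffice for the observed hierarchy.
No brane tension and no stabilizing mechanism are required. The complete
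spectrum is a massless graviton and a tower of Fierz-Pauli fields at the
fundamental scale. There is no radion, and we prove that the constraint which
removes it persists in the nonlinear theory, uniformly in $N$. The standard
Friedmann equation holds exactly, and a limit of the model is equivalent to
four-dimensional Einstein gravity. The results are classical, and the
cosmological constant is tuned as usual.
\end{abstract}

\keywords{Hierarchy problem; Topological gravity; Domain walls; Radion.}

\maketitle

\section{INTRODUCTION}

\subsection{The gauge hierarchy}

Could the weakness of gravity be fixed by a small integer? The reduced Planck
mass $M_P\simeq2.4\times10^{18}$~GeV lies fifteen orders of magnitude above
the TeV scale, and the Standard Model offers no reason for this gap. One way
to explain it is to suppose that the fundamental scale $M$ is a few TeV and
that $M_P/M$ is the exponential of a moderate number. If that number is a
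topological charge, no continuous change of the fields can alter it. Our aim
is to realize this possibility in a model where each step can be derived.

\subsection{Warped dimensions and their moduli}

Randall and Sundrum (RS) \cite{RS} obtain the exponential from a metric
$ds^2=e^{-2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2$ on an interval
$0\le y\le\ell$. Their scenario, and its extensions with canonical bulk
scalars, have three well-known features.

First, $\ell$ is a field, the radion, and has to be stabilized
\cite{GW,DFGK}. The usual Friedmann equation is then recovered to leading
order in the energy density \cite{CGRT}.

Second, a regular flat vacuum with warping needs a brane of negative tension
\cite{GKL}. The Einstein equations give $A''\ge0$, and nonnegative tensions
give $A'(0)\ge0\ge A'(\ell)$, which together make $A$ constant.

Third, the scalar sector cannot be made heavy. Mirbabayi and Villadoro
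\cite{MV} found numerically that the lightest Kaluza-Klein graviton, of mass
$m_1$, must couple to a scalar with $m_{\rm sc}^2\le\frac43m_1^2$. Bertucci,
Bonifacio and Hinterbichler \cite{BBH} proved this from the sum rules for
massive spin-2 scattering. For exponential superpotentials the bound improves
to $m_{\rm sc}<m_1$ \cite{DMQS}.

\subsection{Gravity on walls: motivations and results}

Almeida and Tahim \cite{AT,TA} suggested a different origin for the
exponential; see also Ref.~\cite{TA2}. They couple a kink $\phi$ to a
five-dimensional topological term and find a four-dimensional $B\wedge F$
action with coefficient
\begin{equation}\label{source}
k_4=k'v\,\frac{1-e^{-2y}}{1+e^{-2y}},
\end{equation}
where $k'$ is the coupling, $v$ the vacuum value of $\phi$, and $y$ the size
of the extra dimension in units of the wall thickness. Since $|k_4|<|k'v|$,
this formula produces no large scale. We shall also see that their action
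does not lead to a single four-dimensional metric.

We remove both difficulties by adding a term that ties neighboring level sets
of $\phi$ together. The resulting model is also free of the three features
listed above. We show that:
\begin{enumerate}
\item[1)] $M_P^2$ grows exponentially with the winding number $N$. This
happens with no tension on either boundary, and also with two positive
tensions.
\item[2)] The linear spectrum contains only healthy spin-2 fields. The first
massive one lies at the fundamental scale, with bounds independent of $N$.
\item[3)] A nonlinear constraint eliminates the radion near the vacuum, in a
neighborhood whose size does not depend on $N$.
\item[4)] The Friedmann equation has exactly its four-dimensional form.
\item[5)] In a rigid limit the whole theory is Einstein gravity with the same
$M_P$.
\end{enumerate}

Several ingredients are known. Accumulating a factor at each link of a chain
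is the clockwork idea \cite{clock}, applied to nonlinear gravity in
Ref.~\cite{NPS}. The second-order form of our action is five-dimensional
gravity with a fixed lapse, which is the continuum limit of multi-gravity
\cite{dRMT,ANPS,Wood}. The closest work is that of Avgoustidis, Niedermann,
Padilla and Saffin \cite{ANPS}. They wrote down this continuum action and
found hierarchies in related scalar-tensor models, one of them with
tensionless branes. They tested stability without metric perturbations and
left the stabilization of the radion open. The cosmology of the RS member of
this class was studied in Ref.~\cite{WSA}. A fixed lapse is also the mimetic
constraint \cite{CM}, and linear scalar perturbations of mimetic thick branes
are known not to propagate \cite{ZZZL}. A related foliated theory has been
applied to the cosmological constant \cite{KMP}.

What we add, to our knowledge, is the winding-number law, the full linear
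stability analysis for an arbitrary periodic potential and tensions, and the
nonlinear elimination of the radion. Results 4) and 5) show that the same
Planck mass governs nonlinear gravity.

\section{THE TOPOLOGICAL TERM ON A STACK OF WALLS}\label{sec:top}

Space-time is the product of a four-manifold and an interval. The scalar
$\phi$ is an angle, in accordance with the Peccei-Quinn symmetry
$\phi\to\phi+2\pi$ of Ref.~\cite{AT}, and it vanishes modulo $2\pi$ on both
boundaries. Along any path joining them,
\begin{equation}
\int d\phi=2\pi N\equiv L ,
\end{equation}
with $N$ an integer, which we take positive. We call each turn of $\phi$ a
wall.

The gravitational fields are four one-forms $e^a$, $a=0,\dots,3$, and a
Lorentz connection $\omega^{ab}$ with curvature $F^{ab}$. With signature
$(-+++)$ and $\varepsilon_{0123}=1$, let
\begin{equation}
B_{ab}=\tfrac12\varepsilon_{abcd}\,e^c\wedge e^d,\qquad
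\Theta_a=\tfrac16\varepsilon_{abcd}\,e^b\wedge e^c\wedge e^d,\qquad
\Theta=e^0\wedge e^1\wedge e^2\wedge e^3 .
\end{equation}
This choice of $B_{ab}$ is the tetrad parametrization that turns $B\wedge F$
theory into gravity \cite{Pleb}.

We consider nondegenerate fields, $d\phi\wedge\Theta\ne0$. There is then a
unique vector field $Y$ with $e^a(Y)=0$ and $d\phi(Y)=1$. We assume that its
flow lines run from one boundary to the other. This is automatic for a compact
four-manifold and is a condition at infinity otherwise. Labeling the lines by
$x^\mu$ gives coordinates $(x,\phi)$, with $0\le\phi\le L$, in which
$e^a=e^a_\mu dx^\mu$. Each level set of $\phi$, or leaf, carries the metric
$g_{\mu\nu}(x,\phi)=\eta_{ab}e^a_\mu e^b_\nu$. Every configuration is brought
to this form by a diffeomorphism, so no field equation is lost by using these
coordinates in a covariant action. The profile of the walls in any other
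coordinate is a gauge choice. A prime will denote $\partial_\phi$.

After an integration by parts, the topological term of Ref.~\cite{AT} is
proportional to $d\phi\wedge B\wedge F$. It contains $\omega$ only through its
restriction to the leaves, and the $\omega$ equation makes this restriction
the Levi-Civita connection of $g$. Hence
\begin{equation}\label{stack}
\frac{M^2}{2}\int d\phi\wedge B_{ab}\wedge F^{ab}
=\frac{M^2}{2}\int_0^L d\phi\int d^4x\,\sqrt{-g}\,R(g).
\end{equation}
No $\phi$ derivative of $g$ appears here. Each leaf has its own massless
graviton and is unaffected by the others. Matter on the leaf $\phi_*$ would
require $M^2G_{\mu\nu}=T_{\mu\nu}\,\delta(\phi-\phi_*)$, which has no regular
solution. If one imposes $g'=0$ by hand, the result is $M_P^2=M^2\int d\phi$.
This is the content of Eq.~(\ref{source}): the coefficient is linear in the
excursion of $\phi$, and no leaf is redshifted relative to another.

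The scalar kinetic term of Ref.~\cite{AT} does not contain $e^a$ and does not
couple the leaves. It needs a background metric, and we omit it.

\section{THE HIERARCHY FROM THE WINDING NUMBER}

\subsection{The action}

We introduce a symmetric zero-form $\Psi^{ab}$, with trace $\Psi$, and take
\begin{align}\label{action}
S={}&\frac{M^2}{2}\int\Big\{d\phi\wedge B_{ab}\wedge F^{ab}
+2\Psi^{ab}\,de_a\wedge\Theta_b
+\Big[\frac{\Psi^{ab}\Psi_{ab}-\frac13\Psi^2}{\mu^2}+3\mu^2W(\phi)\Big]
d\phi\wedge\Theta\Big\}\nonumber\\
&-\frac32M^2\mu^2\Big(\tau_0\int_{\phi=0}\Theta+\tau_1\int_{\phi=L}\Theta\Big)
+S_m .
\end{align}
The function $W$ is smooth and $2\pi$-periodic, and $\tau_0,\tau_1$ are
dimensionless tensions. The matter action $S_m$ is coupled to the metric of
the visible boundary $\phi=L$. The mass $\mu$ and the masses in $S_m$ need not
differ greatly from $M$. The bulk action uses no background metric and no
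Hodge dual. It is locally Lorentz invariant, since replacing $de_a$ by the
covariant derivative adds a multiple of
$\Psi^{ab}\omega_{ab}\wedge\Theta=0$.

Sans-serif letters will denote matrices with one upper and one lower index.
Put $\mathsf K=\frac12g^{-1}g'$ and $K=\tr\mathsf K$. In the coordinates of
Sec.~\ref{sec:top},
$\Psi^{ab}de_a\wedge\Theta_b=\Psi^{ab}K_{ab}\,d\phi\wedge\Theta$. The
algebraic equation for $\Psi^{ab}$ gives
$\Psi_{ab}=\mu^2(K\eta_{ab}-K_{ab})$, and the bulk action becomes
\begin{equation}\label{second}
\frac{M^2}{2}\int d\phi\,d^4x\,\sqrt{-g}\,
\Big[R(g)+\mu^2\big(K^2-\tr\mathsf K^2+3W\big)\Big].
\end{equation}
This is the Einstein action, with a potential, for the composite metric
$g+d\phi^2/\mu^2$. However, there is no lapse to vary. The length of the
interval is $2\pi N/\mu$ in every configuration.

All our results follow from one rewriting of the action. For any positive
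function $u(\phi)$ with $u(L)=1$, define
\begin{equation}
g=u\,\gamma,\qquad \Omega=\sqrt{-\gamma},\qquad
\mathsf k=\tfrac12\gamma^{-1}\gamma',\qquad
k=\tr\mathsf k=\frac{\Omega'}{\Omega},\qquad Q=k^2-\tr\mathsf k^2 .
\end{equation}
With $r=u'/u$ we have $\mathsf K=\mathsf k+\frac r2\mathsf 1$, so that
$K^2-\tr\mathsf K^2=Q+3rk+3r^2$. Moreover
$\Omega u^2(rk+r^2)=(\Omega uu')'-\Omega uu''$. Writing $R=R(\gamma)$, we
find
\begin{align}\label{identity}
S={}&\frac{M^2}{2}\int d\phi\,d^4x\,\Omega
\big[uR+\mu^2u^2Q+3\mu^2u(Wu-u'')\big]+S_m\nonumber\\
&+\frac32M^2\mu^2\int d^4x\,\Big\{\big[\Omega u(u'-\tau_1u)\big]_{\phi=L}
-\big[\Omega u(u'+\tau_0u)\big]_{\phi=0}\Big\}.
\end{align}
The terms in $R$ and $Q$ are stationary at $\gamma=\eta$. Thus $g=u\eta$ is a
vacuum if and only if
\begin{equation}\label{hill}
u''=Wu,\qquad u'(0)=-\tau_0u(0),\qquad u'(L)=\tau_1u(L).
\end{equation}
When such a vacuum exists it is unique, given $u(L)=1$. The full nonlinear
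action is then exactly
\begin{equation}\label{ground}
S=\frac{M^2}{2}\int d\phi\,d^4x\,\Omega\,\big[uR+\mu^2u^2Q\big]+S_m .
\end{equation}
On the visible boundary $g=\gamma$, so the physical masses are those written
in $S_m$. We shall verify in Sec.~\ref{sec:spec} that the Planck mass measured
there is
\begin{equation}\label{planck}
M_P^2=M^2I(L),\qquad I(\phi)=\int_0^\phi u .
\end{equation}

\subsection{Flat vacua and the Planck mass}\label{sec:vac}

By Sturm-Liouville theory, Eq.~(\ref{hill}) has a positive solution exactly
when the lowest eigenvalue of $-\partial_\phi^2+W$, with these boundary
conditions, is zero. This is one condition, and it can always be met by adding
a constant to $W$. It is the usual tuning of the four-dimensional cosmological
constant.

Suppose first that $\tau_0+\tau_1=0$, which includes the case of no tensions.
In terms of $r$, Eq.~(\ref{hill}) reads
\begin{equation}\label{riccati}
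r'+r^2=W,\qquad r(0)=r(L)=\tau_1 .
\end{equation}
The functions $r(\phi)$ and $r(\phi+2\pi)$ solve the same first-order equation
on $[0,L-2\pi]$. Their difference is therefore everywhere positive, everywhere
negative, or identically zero. Its values at $\phi=0,2\pi,\dots,L-2\pi$ add up
to $r(L)-r(0)=0$. Hence the difference vanishes and $r$ is periodic.
Conversely, a solution for one wall extends periodically to any number of
walls.

It follows that \emph{the tuning is the same for every $N$}, so the hierarchy
is not introduced through it. It also follows that
$u(\phi-2\pi)=\lambda\,u(\phi)$, where
\begin{equation}
\lambda=e^{2\pi c},\qquad c=-\frac1{2\pi}\int_0^{2\pi}r .
\end{equation}
The integral (\ref{planck}) is then a geometric sum:
\begin{equation}\label{law}
\boxed{\;M_P^2=M_1^2\,\frac{\lambda^N-1}{\lambda-1}\;},\qquad
M_1^2=M^2\int_{L-2\pi}^{L}u .
\end{equation}
Neither $M_1$ nor $\lambda$ depends on $N$. Equation (\ref{law}) replaces
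Eq.~(\ref{source}). The linear law of Sec.~\ref{sec:top} is its degenerate
case $\lambda\to1$.

That case is exceptional. Through $W=r'+r^2$, the tensionless models with a
flat vacuum correspond one to one to the smooth periodic functions $r$ with
$r(0)=0$. The condition $\lambda=1$ is the hyperplane $\int_0^{2\pi}r=0$ in
this space. Off the hyperplane, a reflection of $\phi$ if necessary gives
$\lambda>1$, with matter at the end where $u$ is smaller. We assume $c>0$ from
now on.

An explicit tensionless example is
\begin{equation}\label{example}
W=c^2(1-\cos\phi)^2-c\sin\phi,\qquad u=e^{c(L-\phi+\sin\phi)} .
\end{equation}
Here $r=-c(1-\cos\phi)$ vanishes at $\phi\in2\pi\mathbb Z$, so the redshift is
accumulated inside the walls. For $c=1$ and $N=11$, the ratio $M_P^2/M^2$ lies
between $e^{-1}(e^{22\pi}-1)$ and $e\,(e^{22\pi}-1)$. This gives
\begin{equation}
0.6\times10^{15}<M_P/M<1.7\times10^{15},
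\end{equation}
so that $M$ is a few TeV.

The relation $\tau_0+\tau_1=0$ is not needed for exponential growth. Let
$W=\bar r'+\bar r^2$, with $\bar r$ periodic and of mean $-c<0$. The equation
$u''=Wu$ has the positive Floquet solutions
\begin{equation}
u_-=\exp\int_0^\phi\bar r,\qquad
u_+\propto u_-\int_{-\infty}^\phi u_-^{-2},\qquad u_\pm(0)=1 .
\end{equation}
They obey $u_\pm(\phi+2\pi)=\lambda^{\pm1}u_\pm(\phi)$. The ratio $u_+/u_-$ has
positive derivative, so the numbers $r_\pm=u_\pm'(0)$ satisfy $r_-<r_+$. For
any $\tau_1<r_+$, set
\begin{equation}\label{general}
u=\theta\lambda^Nu_-+(1-\theta)\lambda^{-N}u_+,\qquad
\theta=\frac{r_+-\tau_1}{r_+-r_-}>0 .
\end{equation}
Then $u(L)=1$ and $u'(L)=\tau_1$. Since $0<\lambda^{-2N}u_+/u_-\le1$ on
$[0,L]$, the ratio $u/(\lambda^Nu_-)$ lies between $\theta$ and $1$. In
particular $u$ is positive. The single tuning is now $\tau_0=-u'(0)/u(0)$,
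which tends to $-r_-$ at large $N$. For $W=c^2$ one has $r_\pm=\pm c$, and the
RS background is the point $\tau_1=-c$. Every $\tau_1$ with $0<\tau_1<c$
gives, for large $N$, a vacuum with two positive tensions.

In all these cases $u'/u$ is bounded independently of $N$, and
\begin{equation}\label{twosided}
C^{-1}e^{c(L-\phi)}\le u(\phi)\le C\,e^{c(L-\phi)}
\end{equation}
with $C$ independent of $N$. Thus $M_P^2/M^2$ is within a factor $C$ of
$(\lambda^N-1)/c$. The estimates below use only these bounds.

\subsection{The complete spectrum}\label{sec:spec}

Let $f_n$, $n\ge0$, be the eigenfunctions of the regular Sturm-Liouville
problem
\begin{equation}\label{SL}
-\mu^2(u^2f_n')'=m_n^2\,uf_n,\qquad f_n'(0)=f_n'(L)=0,\qquad
\int_0^Luf_mf_n=\delta_{mn}.
\end{equation}
They satisfy $\mu^2\int u^2f_m'f_n'=m_n^2\delta_{mn}$ and are complete in the
Sobolev space $H^1(0,L)$. The lowest is $f_0=I(L)^{-1/2}$, with $m_0=0$, and
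all the others have $m_n^2>0$.

An arbitrary perturbation can be written as
$\gamma_{\mu\nu}=\eta_{\mu\nu}+\sum_nh^{(n)}_{\mu\nu}(x)f_n(\phi)$. We impose
no transversality or trace condition. To second order, Eq.~(\ref{ground})
becomes
\begin{equation}\label{FP}
S_2=\sum_n\int d^4x\,\Big\{\frac{M^2}{2}\Big[{\cal L}_2(h^{(n)})
-\frac{m_n^2}{4}\big(h^{(n)}_{\mu\nu}h^{(n)\mu\nu}-(h^{(n)})^2\big)\Big]
+\frac12f_n(L)\,h^{(n)}_{\mu\nu}T^{\mu\nu}\Big\},
\end{equation}
where ${\cal L}_2$ is the quadratic part of $\sqrt{-\gamma}R$ and $h^{(n)}$ is
the trace. The term $n=0$ is linearized Einstein gravity with
$M_P^2=M^2/f_0^2$, which proves Eq.~(\ref{planck}). Every other term is a
Fierz-Pauli action with the correct kinetic sign and positive squared mass.
Nothing else is present. \emph{The spectrum has no scalar, vector, ghost or
tachyon}, whatever the signs of the tensions.

We now bound $m_1$. Since $\int uf_1=0$, the Cauchy-Schwarz inequality and
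Eq.~(\ref{twosided}) give
\begin{equation}
1\le\int_0^Lu\,[f_1-f_1(0)]^2
\le\frac{m_1^2}{\mu^2}\int_0^Ld\phi\;u(\phi)\int_0^\phi u^{-2}
\le\frac{m_1^2}{\mu^2}\,\frac{C^3}{2c^2}.
\end{equation}
For an upper bound, assume $cL\ge1$ and put $z=1-c(L-\phi)$. Take the span of
$\sin(\pi z/2)$ and $\sin(3\pi z/2)$ for $0\le z\le1$, extended by zero to
$z<0$. On this two-dimensional space $\int f'^2\le(3\pi c/2)^2\int f^2$, and
on its support $C^{-1}\le u\le eC$. The min-max principle then completes the
estimate
\begin{equation}\label{gap}
\sqrt2\,C^{-3/2}\le\frac{m_1}{c\mu}\le\frac{3\pi e}{2}\,C^{3/2}.
\end{equation}

The couplings obey a sum rule. Define $\chi$ by $u^2\chi'=I(\phi)/I(L)$ and
$\int u\chi=0$. An integration by parts gives $\int u^2\chi'f_n'=f_n(L)$ for
$n\ge1$. Hence $\chi=\mu^2\sum_{n\ge1}f_n(L)f_n/m_n^2$, and evaluating
$\int u^2\chi'^2$ yields
\begin{equation}\label{sumrule}
\sum_{n\ge1}\frac{f_n(L)^2}{m_n^2}
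=\frac1{\mu^2}\int_0^L\frac{I(\phi)^2}{I(L)^2}\,\frac{d\phi}{u^2}.
\end{equation}
The ratio $I(\phi)/I(L)$ is at most one, and it tends to one at fixed $L-\phi$
as $N\to\infty$. The integral therefore lies between $(1-o(1))/(2cC^2)$ and
$C^2/(2c)$.

Exchange of the massive tower thus gives a contact interaction of strength
$1/(cM^2\mu^2)$, up to factors bounded independently of $N$, while the
massless graviton couples with strength $1/M_P^2$. The hierarchy is a ratio of
two measurable quantities and cannot be removed by rescaling the fields.

\subsection{No radion beyond linear order}\label{sec:nonlin}

A field that is absent from the quadratic action can reappear through the
interactions, as the Boulware-Deser mode does in generic massive gravity
\cite{BD}. We exclude this by finding covariant constraints, in the spirit of
Ref.~\cite{DMZ}.

Let $\mathsf P=k\mathsf 1-\mathsf k$, so that $Q=\tr(\mathsf{Pk})$. For
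$\mathsf X=\gamma^{-1}\delta\gamma$ one has
$\delta\mathsf k=\frac12\mathsf X'+[\mathsf k,\mathsf X]$, and hence
$\delta Q=\tr(\mathsf{PX}')$. The field equations of (\ref{ground}) are
\begin{gather}
u\,\mathsf G+\mu^2\Big[\Omega^{-1}(\Omega u^2\mathsf P)'
-\tfrac12u^2Q\,\mathsf 1\Big]=0,\label{eom}\\
\mathsf P(0)=0,\qquad M^2\mu^2\,\mathsf P(L)=-\mathsf T,\label{bc}
\end{gather}
where $\mathsf G$ is the Einstein tensor of $\gamma$ and $\mathsf T$ is the
stress tensor of the matter.

Now apply to all fields a four-dimensional diffeomorphism $\xi^\nu(x,\phi)$
that varies from leaf to leaf. The action changes only through
$\partial_\phi\xi$:
\begin{equation}\label{noether}
\delta S=-M^2\mu^2\int d\phi\,d^4x\,\Omega u^2\,
(\nabla_\mu P^\mu{}_\nu)\,\partial_\phi\xi^\nu .
\end{equation}
Since $\partial_\phi\xi^\nu$ is arbitrary, every solution satisfies the four
constraints
\begin{equation}\label{vector}
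\nabla_\mu P^\mu{}_\nu=0 .
\end{equation}

A fifth constraint follows from two expressions for the curvature. The trace
of Eq.~(\ref{eom}) is
\begin{equation}\label{trace}
uR/\mu^2=3(u^2k)'+3u^2k^2-2u^2Q .
\end{equation}
Contracting Eq.~(\ref{eom}) with $\mathsf k$ instead, and using
$\tr(\mathsf{kP}')=Q'/2$, gives
$2u^3\Omega\tr(\mathsf{Gk})=-\mu^2(\Omega u^4Q)'$. The standard variation of
the scalar curvature gives
$(\Omega R)'=-2\Omega\tr(\mathsf{Gk})-2\Omega\nabla_\mu\nabla_\nu P^{\mu\nu}$,
whose last term vanishes by Eq.~(\ref{vector}). Therefore
\begin{equation}\label{flow}
u^3(\Omega R)'=\mu^2(\Omega u^4Q)' .
\end{equation}

Put $E=R/\mu^2-uQ$, $s=\tr\mathsf T/(3M^2\mu^2)$ and
$\sigma=\tr(\mathsf k-\frac k4\mathsf 1)^2$, so that $Q=\frac34k^2-\sigma$.
The quantity $\sigma$ depends only on the conformal classes of the leaf
metrics. Equations (\ref{trace}) and (\ref{flow}), with the trace of
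(\ref{bc}), become
\begin{equation}\label{system}
(u^2k)'=\tfrac13uE-{\cal A},\qquad E'={\cal D},\qquad k(0)=0,\qquad k(L)=-s,
\end{equation}
where
\begin{equation}
{\cal A}=u^2\big(\sigma+\tfrac14k^2\big),\qquad
{\cal D}=3u'\big(\tfrac34k^2-\sigma\big)-kE .
\end{equation}
This system is exact. At each point $x$ it is an ordinary boundary value
problem for $(k,E)$, with no derivative along space-time.

To solve it, fix $x$ and use the norms $\|(k,E)\|=\sup u|k|+\sup|E|$ and
$\|\sigma\|=\sup u^2|\sigma|$, the suprema being over $\phi$. The system
(\ref{system}) is the fixed-point equation of the map
$(k,E)\mapsto(\tilde k,\tilde E)$ defined by
\begin{equation}
\tilde E'={\cal D},\qquad
\int_0^Lu\tilde E=3\int_0^L{\cal A}-3s,\qquad
u^2\tilde k=-s-\int_\phi^L\big(\tfrac13u\tilde E-{\cal A}\big).
\end{equation}
By Eq.~(\ref{twosided}), each of the quantities
\begin{equation}
\frac1u,\qquad \frac{L-\phi}{u},\qquad \frac1u\int_\phi^Lu,\qquad
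\frac{1+L}{I(L)},\qquad \int_0^L\frac1u
\end{equation}
is bounded independently of $N$. The first four bounds give the first
inequality below. The fifth, with the bound on $u'/u$, gives the second:
\begin{equation}
\|(\tilde k,\tilde E)\|\le C_1\Big(|s|+\sup|{\cal A}|+\int_0^L|{\cal D}|\Big)
\le C_2\big(|s|+\|\sigma\|+\|(k,E)\|^2\big).
\end{equation}
The unknowns enter ${\cal A}$ and ${\cal D}$ only through $k^2$ and $kE$. The
same estimates therefore bound the Lipschitz constant of the map on the ball
of radius $\delta$ by $C_3\delta$. None of the $C_i$ depends on $N$.

Choose $\delta$ with $C_2\delta\le\frac12$ and $C_3\delta\le\frac12$. If
$|s|+\|\sigma\|\le\delta/(2C_2)$, the map is a contraction of the ball into
itself. The system (\ref{system}) then has exactly one solution in that ball.

The relative volume of two leaves,
$\Omega(x,\phi)/\Omega(x,L)=\exp(-\int_\phi^Lk)$, is thus determined by the
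conformal metrics and by $\tr\mathsf T$ \emph{at the same point $x$}. It
carries no initial data of its own. In the RS model the relative volume of the
two branes contains the radion and obeys a wave equation. Here
Eqs.~(\ref{vector}) and (\ref{system}) are the nonlinear forms of the five
Fierz-Pauli constraints.

\subsection{Exact cosmology}\label{sec:cosmo}

Take $\gamma=-n^2(t,\phi)\,dt^2+b^2(t,\phi)\,d\Sigma_\kappa^2$, where
$d\Sigma^2_\kappa$ has constant curvature $\kappa$. On the visible boundary
let $n=1$ and $b=a(t)$, and let the matter have density $\rho$ and pressure
$p$. We follow the method of Ref.~\cite{BDEL}.

The matrix $\mathsf P$ is diagonal, with time entry $3b'/b$ and spatial
entries $n'/n+2b'/b$, and $Q=6(b'/b)(n'/n+b'/b)$. Equation (\ref{vector})
reduces to $(\dot b/n)'=0$, so $\dot b/n=\dot a$ and
$G^t{}_t=-3(\dot a^2+\kappa)/b^2$. The $tt$ components of (\ref{eom}) and
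(\ref{bc}) become
\begin{equation}
\mu^2\big[u^2(b^2)'\big]'=2u\,(\dot a^2+\kappa),\qquad
(b^2)'\big|_0=0,\qquad 3M^2\mu^2(b^2)'\big|_L=2\rho a^2 .
\end{equation}
One integration across the walls gives
\begin{equation}\label{friedmann}
3M_P^2\,\frac{\dot a^2+\kappa}{a^2}=\rho .
\end{equation}
There is no $\rho^2$ correction and no dark radiation, for any $W$ and
tensions that admit a flat vacuum.

A second integration, together with $n=\dot b/\dot a$ and energy conservation,
gives the bulk solution
\begin{equation}
b^2=a^2(1-2j\rho),\qquad n=\frac ab\,\big[1+j(\rho+3p)\big],\qquad
j(\phi)=\frac1{3M^2\mu^2}\int_\phi^L\frac{I}{I(L)\,u^2}.
\end{equation}
The spatial equations hold as well. By Eqs.~(\ref{noether}) and
(\ref{vector}), the left side of (\ref{eom}) is covariantly conserved on each
leaf, and so are the tensors in (\ref{bc}). Where $\dot b\ne0$, a conserved
homogeneous and isotropic tensor with vanishing $tt$ component is zero.

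For $\rho\ge0$ and $p\ge-\rho$, the solution is nondegenerate exactly when
$\rho<\rho_*=1/(2j(0))$. Equation (\ref{twosided}) gives
$\rho_*\ge3cM^2\mu^2/C^2$. Standard cosmology therefore holds up to densities
set by the fundamental scale.

\subsection{The rigid limit}

Reference \cite{AT} aimed at an effective theory that is purely
four-dimensional. This is achieved exactly by
\begin{equation}\label{rigid}
S_\infty=\frac{M^2}{2}\int\Big\{d\phi\wedge B_{ab}\wedge F^{ab}
+\Psi^{ab}\big[2\,de_a-r(\phi)\,d\phi\wedge e_a\big]\wedge\Theta_b\Big\}+S_m ,
\end{equation}
with $r$ any periodic function. Its structure is that of magnetic Carroll
gravity \cite{Carroll}, with the preferred direction spatial. Put
$u=\exp(-\int_\phi^Lr)$, $g=u\gamma$ and
$\Pi^\mu{}_\nu=u^2\Psi^\mu{}_\nu$. The integrand becomes
$\Omega[uR+2\tr(\Pi\mathsf k)]$. Adding
$\Omega[\tr\Pi^2-\frac13(\tr\Pi)^2]/(\mu^2u^2)$ and eliminating $\Pi$ would
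give back Eq.~(\ref{ground}), so $S_\infty$ is the limit $\mu\to\infty$ of our
model.

The $\Pi$ equation is $\mathsf k=0$, so all leaves share one metric
$\gamma(x)$. The remaining equations are $u\mathsf G+\Pi'=0$, $\Pi(0)=0$ and
$M^2\Pi(L)=-\mathsf T$. They are equivalent to
\begin{equation}
\Pi=-I(\phi)\,\mathsf G,\qquad M_P^2\,\mathsf G=\mathsf T .
\end{equation}
Up to gauge transformations, the solutions of (\ref{rigid}) are thus in
one-to-one correspondence with those of four-dimensional Einstein gravity
coupled to $S_m$. The Planck mass is given by Eq.~(\ref{law}). The independence
of $\gamma$ from the fifth coordinate is now a field equation.

\section{HIGHER-ORDER TERMS AND THE AXION SCALE: extensions and prospects}

The law (\ref{law}) does not rely on the action being quadratic in
$\mathsf K$. Replace $K^2-\tr\mathsf K^2+3W$ in Eq.~(\ref{second}) by
${\cal U}=\sum_{i=0}^4w_i(\phi)\,{\rm e}_i(\mathsf K)$, where the ${\rm e}_i$
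are the elementary symmetric polynomials and the $w_i$ are smooth and
periodic. This includes the continuum clockwork actions of Ref.~\cite{ANPS}
with periodic coefficients. Let $U(q,\phi)$ be the value of ${\cal U}$ at
$\mathsf K=q\mathsf 1$. A shift by a multiple of the identity preserves the
span of the ${\rm e}_i$, so
\begin{equation}
{\cal U}(q\mathsf 1+\mathsf k)=U+\tfrac14U_q\,k+\tfrac1{24}U_{qq}\,Q
+O(\mathsf k^3).
\end{equation}
With $q=u'/(2u)$, the integration by parts that led to Eq.~(\ref{identity})
gives the vacuum equations
\begin{equation}\label{higher}
U_{qq}\,q'=4U-4qU_q-U_{q\phi},\qquad
U_q\big|_0=-12\tau_0,\qquad U_q\big|_L=12\tau_1 .
\end{equation}

Suppose that $\tau_0+\tau_1=0$, and that $q$ stays in an interval on which
$U_{qq}>0$ for all $\phi$. Then $q(0)=q(L)$, and the argument after
Eq.~(\ref{riccati}) shows that $q$ is periodic. Equation (\ref{law}) follows.
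The quadratic action is again (\ref{FP}), with $u^2$ replaced by
$u^2U_{qq}/24$ in Eq.~(\ref{SL}).

Such vacua exist for all sufficiently small periodic changes of the $w_i$.
Indeed, a constant added to $w_0$ enters $q'$ with the positive coefficient
$4/U_{qq}$. The derivative of $q(2\pi)$ with respect to this constant is
therefore positive, and the implicit function theorem restores
$q(2\pi)=q(0)$. The corrections change $\lambda$ and $M_1$ continuously and
leave the dependence on $N$ intact. We have proved the results of
Secs.~\ref{sec:nonlin} and \ref{sec:cosmo} only for the action
(\ref{action}).

Reference \cite{AT} also asks for the origin of an axion scale of
$10^{10}$--$10^{12}$~GeV. The stack of walls suggests one. A tensionless sheet
of matter at $\phi=2\pi l$ sees the metric $\lambda^{N-l}\gamma$, so its
masses are multiplied by $\lambda^{(N-l)/2}$ relative to ours. In the example
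(\ref{example}) with $c=1$ and $N=11$, the choice $l=5$ gives
$e^{6\pi}\simeq1.5\times10^8$. This takes a few TeV into the axion window.
Intermediate branes play the same role in warped models, where each new
interval must be stabilized \cite{LNS}. Here the position of the sheet is an
integer. We have not constructed a complete axion model on this basis.

\section{CONCLUSIONS}

A stack of domain walls coupled to $B\wedge F$ gravity generates an
exponential hierarchy once neighboring leaves are tied together. Each wall
contributes the same factor $\lambda$, so the bounded coefficient
(\ref{source}) is replaced by the law (\ref{law}), whose exponent is a winding
number. The construction needs neither a negative tension nor a stabilizing
potential. Its flat vacua are linearly stable, the radion is removed by a
nonlinear constraint, and the Friedmann equation is the standard one. In the
rigid limit the model is Einstein gravity.

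These statements are classical. We tune the cosmological constant, we do not
explain which $N$ is selected, and we have not shown that loops preserve the
Fierz-Pauli combination in Eq.~(\ref{second}). The absence of scalars also has
a cost. The sum rules behind the bound of Refs.~\cite{MV,BBH} cannot all hold
in our model, so we expect massive graviton amplitudes to grow faster with
energy than in the RS model. The action (\ref{action}) should be regarded as
an effective theory, and its strong-coupling scale remains to be computed.

\begin{thebibliography}{99}

\bibitem{RS} L. Randall and R. Sundrum, Phys. Rev. Lett. \textbf{83}, 3370
(1999).

\bibitem{GW} W. D. Goldberger and M. B. Wise, Phys. Rev. Lett. \textbf{83},
4922 (1999).

\bibitem{DFGK} O. DeWolfe, D. Z. Freedman, S. S. Gubser and A. Karch, Phys.
Rev. D \textbf{62}, 046008 (2000).

\bibitem{CGRT} C. Cs\'aki, M. Graesser, L. Randall and J. Terning,
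\emph{Cosmology of brane models with radion stabilization},
arXiv:hep-ph/9911406.

\bibitem{GKL} G. W. Gibbons, R. Kallosh and A. Linde, JHEP \textbf{01}, 022
(2001).

\bibitem{MV} M. Mirbabayi and G. Villadoro, \emph{How heavy can moduli be?},
arXiv:2603.09817.

\bibitem{BBH} F. Bertucci, J. Bonifacio and K. Hinterbichler, \emph{Moduli
bounds from spin-2 sum rules}, arXiv:2608.05273.

\bibitem{DMQS} L. Da Rold, E. Meg\'{\i}as, M. Quir\'os and L. Salas,
\emph{Upper bounds on the radion mass in a warped extra dimension},
arXiv:2611.25473.

\bibitem{AT} C. A. S. Almeida and M. O. Tahim, \emph{Topological gravity, the
hierarchy problem and axion physics}, arXiv:hep-th/0411266.

\bibitem{TA} M. O. Tahim and C. A. S. Almeida, \emph{Gauge hierarchy from a
topological viewpoint?}, arXiv:hep-th/0408212.

\bibitem{TA2} M. O. Tahim and C. A. S. Almeida, \emph{Topological gravity
localization on a $\delta$-function like brane}, arXiv:hep-th/0506119.

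\bibitem{clock} K. Choi and S. H. Im, JHEP \textbf{01}, 149 (2016);
D. E. Kaplan and R. Rattazzi, Phys. Rev. D \textbf{93}, 085007 (2016);
G. F. Giudice and M. McCullough, JHEP \textbf{02}, 036 (2017).

\bibitem{NPS} F. Niedermann, A. Padilla and P. M. Saffin, Phys. Rev. D
\textbf{98}, 104014 (2018).

\bibitem{dRMT} C. de Rham, A. Matas and A. J. Tolley, Class. Quantum Grav.
\textbf{31}, 025004 (2014).

\bibitem{ANPS} A. Avgoustidis, F. Niedermann, A. Padilla and P. M. Saffin,
\emph{Deconstructing higher order clockwork gravity}, arXiv:2010.10970.

\bibitem{Wood} K. Wood, \emph{A new look at multi-gravity and dimensional
deconstruction}, arXiv:2501.16442.

\bibitem{WSA} K. Wood, P. M. Saffin and A. Avgoustidis, \emph{Clockwork
cosmology}, arXiv:2304.09205.

\bibitem{CM} A. H. Chamseddine and V. Mukhanov, JHEP \textbf{11}, 135 (2013).

\bibitem{ZZZL} Y. Zhong, Y. Zhong, Y.-P. Zhang and Y.-X. Liu, Eur. Phys. J. C
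\textbf{78}, 45 (2018).

\bibitem{KMP} J. Khoury, B. Muntz and A. Padilla, \emph{A lapse in the
cosmological constant problem}, arXiv:2604.08659.

\bibitem{Pleb} J. F. Pleba\'nski, J. Math. Phys. \textbf{18}, 2511 (1977).

\bibitem{BD} D. G. Boulware and S. Deser, Phys. Rev. D \textbf{6}, 3368
(1972).

\bibitem{DMZ} C. Deffayet, J. Mourad and G. Zahariade, JCAP \textbf{01}, 032
(2013).

\bibitem{BDEL} P. Bin\'etruy, C. Deffayet, U. Ellwanger and D. Langlois, Phys.
Lett. B \textbf{477}, 285 (2000).

\bibitem{Carroll} E. Bergshoeff, J. Gomis, B. Rollier, J. Rosseel and
T. ter Veldhuis, JHEP \textbf{03}, 165 (2017); M. Henneaux and
P. Salgado-Rebolledo, JHEP \textbf{11}, 180 (2021).

\bibitem{LNS} S. J. Lee, Y. Nakai and M. Suzuki, \emph{Multiple hierarchies
from a warped extra dimension}, arXiv:2109.10938.

\end{thebibliography}

\end{document}
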